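\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\Fk}{\mathcal{F}^{\kil}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
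\newcommand{\vp}{\varpi}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cl}[1]{{#1}^{\vee}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Root modules and iterated clusters of product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L55; Secondary 46L53, 22D05, 60D05}
\keywords{Arveson system, additive unit, cluster construction,
Cantor--Bendixson rank, gauge group}

\begin{abstract}
Bhat, Lindsay and Mukherjee showed that the cluster of a unit of an Arveson
system is the Fock system over its Hilbert space of roots. We determine the
cluster of an arbitrary product subsystem $\F$, with or without units. The roots
now carry a locally normal representation of the local operators of $\F$, and
the cluster is a Fock space over this module. The module is a complete
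invariant of the inclusion of $\F$ in its cluster, and every module occurs.
Transfinite iteration then describes all inclusions whose random closed set is
countable, and shows that their ranks are exactly the countable ordinals.
Two applications are given. The measure type attached to a unit can determine
that unit up to phase. In each positive index, every second countable locally
compact group, with any prescribed continuous action by motions on the units,
is the gauge group modulo scalars of a type II system. This last statement is
false for Polish groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An Arveson system is a measurable family of Hilbert spaces $\E=(\E_t)_{t>0}$
with associative identifications $\E_{s+t}=\E_s\ot\E_t$. Such systems classify
$E_0$-semigroups up to cocycle conjugacy (\cite{Arv}). If $\E$ has units then
they generate its type I part $\E^I$, which is a Fock system $\Fk$, and
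$\dim\kil$ is called the index. Much less is understood about how the rest of
$\E$ is attached to $\E^I$, or to any other subsystem $\F$. The main tool, due
to Tsirelson and Liebscher, is a random closed set which records the times at
which a vector of $\E_1$ leaves $\F$ (\cite{Ts1}, \cite{Lie}).

Bhat, Lindsay and Mukherjee (\cite{BLM}) studied the roots of a normalised unit
$u$, that is, the measurable sections $a\perp u$ with
$a_{s+t}=a_s\cdot u_t+u_s\cdot a_t$ (see also \cite{MS}). They also attached to
each subsystem $\F$ a larger one, its cluster $\cl\F$, and showed that this
operation replaces the random set by its derived set. For $\F=\Comp u$ they
identified the cluster: it is $\E^I$, and is the Fock system over the Hilbert
space of roots (\cite{BLM}, Theorems 3.7, 6.8 and 6.14).

In this paper we remove the restriction to one-dimensional $\F$. Every inclusion
$\F\subset\E$ has a space of roots $R(\F,\E)$, on which the operators of $\F$
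localised inside $]0,1[$ act. From any such module $D$ we build a Fock extension
$\F[D]$ of $\F$. Our main result, Theorem~\ref{thm: main}, is that
\[
\cl\F\cong\F[R(\F,\E)]
\quad\text{and}\quad
R(\F,\F[D])\cong D,
\]
with a matching correspondence of isomorphisms. There is no hypothesis on $\F$,
which may be of type III. For $\F=\Comp u$ a module is just a Hilbert space, and
the Fock description in \cite{BLM} is recovered. The next case, $\F=\E^I$,
extends Arveson's classification of type I systems to all spatial systems whose
random sets have finitely many accumulation points
(Corollary~\ref{cor: rank two}).

Iterating, we describe all inclusions whose random set is countable, and show
that every countable rank occurs over every $\F$ (Theorem~\ref{thm: tower}).
Countable random sets were used by Tsirelson and by Liebscher (see \cite{Lie},
Section 4.3), and finite ranks over a unit can be reached by repeating the
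hole-filling construction of \cite{Lie}. The filtration by transfinite derived
sets was considered for noises by Tsirelson (\cite{Ts2}). The first superchaos
of a noise (\cite{Ts2}, \cite{VW}) is the counterpart of the space $X_1$ below
for $\F=\E^I$. Direct integral decompositions over general random sets are
developed in \cite{Lie}; what is added here is a determination of the fibres and
of their multiplication.

The dimension of the root space of a unit does not depend on the unit, but the
pointed system $(\E,u)$ may. Tsirelson constructed a type II$_1$ system whose
automorphism group, or gauge group, is not transitive on normalised units
(\cite{Ts3}). Markiewicz and Powers gave examples where it is not doubly
transitive (\cite{MP}). Gauge groups have been computed for type I
(\cite{Arv}) and for some families of type II$_0$ (\cite{APP}, \cite{JM}), and
it is remarked in \cite{HM} that those known to be locally compact are all Lie
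groups. We show that the random set itself can distinguish all the units of a
system, up to phase (Theorem~\ref{thm: units}). We then show that in positive
index the gauge group modulo scalars can be any second countable locally compact
group, acting on the units by any prescribed motions
(Theorem~\ref{thm: gauge}). The idea of obstructing the extension of an
automorphism by an infinite tensor product comes from the toy models in
Section~2 of \cite{Ts3}.

Two cases lie outside these results. An inclusion whose random set is perfect
has root module zero, and we do not classify such inclusions. Nor do we
prescribe gauge groups in index zero.

The paper is organised as follows. Section~\ref{sec: prelim} states the results
that we quote. Root modules are defined in Section~\ref{sec: roots}, and the main
theorem is proved in Section~\ref{sec: Fock}. Section~\ref{sec: iterated} treats
iterated clusters and Section~\ref{sec: gauge} contains the applications. An
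appendix fixes notation for Fock systems and computes two limits.

\emph{Conventions.} Hilbert spaces are separable, with inner products linear on
the right. Arveson systems and their subsystems are nonzero, so their fibres are
all one-dimensional or all infinite-dimensional, and we set $\E_0=\Comp$.
Measurability is understood as in \cite{Lie}, and isomorphisms are measurable.
We write $x\cdot y$ for the product in $\E$, and $P_H$ for the projection onto a
subspace $H$. Standard facts on direct integrals may be found in Part II of
\cite{Dix}.

\section{Clusters and random sets}\label{sec: prelim}

This section collects what we need from \cite{Lie} and \cite{BLM}. Let $\F$ be a
product subsystem of an Arveson system $\E$. It is automatically an Arveson
system (\cite{BLM}, Theorem 1.4).

The flips $x\cdot y\mapsto y\cdot x$ ($x\in\E_{T-h}$, $y\in\E_h$) extend to a
strongly continuous $T$-periodic unitary group on $\E_T$ (\cite{Lie}, Theorem
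7.7). For $T=1$ we denote it by $(U_h)_{h\in\Real}$. Set
\[
N_t=N_t(\F,\E):=\bigcap_{0<r<t}
\ker\big(P_{\F_r}^\perp\ot P_{\F_{t-r}}^\perp\big)
\quad\text{and}\quad
X_t=X_t(\F,\E):=N_t\ominus\F_t .
\]
Then $\F_{s+t}\subset N_{s+t}\subset N_s\ot N_t$ (\cite{BLM}, Proposition 6.1).
The \emph{cluster} $\cl\F$ is the subsystem whose fibre at $T$ is the closure of
the directed union of the spaces $N_{t_1}\ot\cdots\ot N_{t_n}$ with
$\sum t_i=T$. If $\F\subset\E'\subset\E$ then $P_{\E'_t}$ commutes with the
projections defining $N_t$, so
\begin{equation}\label{eq: relative}
N_t(\F,\E')=N_t(\F,\E)\cap\E'_t=P_{\E'_t}N_t(\F,\E).
\end{equation}

Let $\mathcal C$ be the space of closed subsets of $[0,1]$. Its Borel
$\sigma$-algebra is generated by the sets $\{Z:Z\cap[a,b]=\emptyset\}$, and the
map $\Delta$ which sends $Z$ to its set of accumulation points is Borel
(\cite{BLM}, Proposition 6.11). For $0\les a<b\les1$ put
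$P^\F_{a,b}:=I_{\E_a}\ot P_{\F_{b-a}}\ot I_{\E_{1-b}}$.

\begin{theorem}[\cite{Lie}, \cite{BLM}]\label{thm: quoted}
Let $\F$ be a subsystem of $\E$.
\begin{enumerate}
\item There is a unique projection-valued measure $\Pi^\F$ on $\mathcal C$ with
$\Pi^\F\{Z\cap[a,b]=\emptyset\}=P^\F_{a,b}$. It satisfies
$\Pi^\F\{a\in Z\}=0$ for each $a\in[0,1]$.
\item The range of $\Pi^\F\{\#(Z\cap[a,b])\les1\}$ is
$\E_a\ot N_{b-a}\ot\E_{1-b}$.
\item $\Pi^{\cl\F}=\Pi^\F\circ\Delta^{-1}$.
\item $\cl{(\Comp u)}=\E^I$ for every normalised unit $u$ of $\E$.
\end{enumerate}
\end{theorem}

Part (a) is Liebscher's theorem in the form of \cite{BLM}, Theorem 6.12. Parts
(c) and (d) are Theorems 6.14 and 6.8 of \cite{BLM}, and (b) is shown in the
proof of the former. The \emph{measure type} of $\F$ is the class of probability
measures having the same null sets as $\Pi^\F$.

By (a) and (b), $Q(B):=\Pi^\F\{\{s\}:s\in B\}$ defines a nonatomic
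projection-valued measure on $[0,1]$, with $Q([0,1])=P_{X_1}$ and
\begin{equation}\label{eq: Q}
Q([a,b])X_1=\F_a\ot X_{b-a}\ot\F_{1-b}.
\end{equation}
We regard $Q$ as acting on $X_1$ and as defined on $\Tor:=\Real/\mathbb Z$. Its
additivity gives
\begin{equation}\label{eq: additive}
X_{s+t}=(X_s\ot\F_t)\oplus(\F_s\ot X_t)\qquad(s+t\les1).
\end{equation}

\section{Root modules}\label{sec: roots}

A root $a$ of a unit satisfies $a_1=a_{1-h}\cdot u_h+u_{1-h}\cdot a_h$, so $a_1$
is a flip-invariant vector of $X_1(\Comp u,\E)$. This description makes sense
for any subsystem. In this section we show that the resulting space is a module,
and that the module determines the cluster.

\begin{notation}
Let $0<l<1$ and $x\in B(\F_l)$, and extend $x$ by zero to $\E_l$. For
$a\in\Real$ set
\[
j_a(x):=U_a(x\ot I_{\E_{1-l}})U_a^*\in B(\E_1).
\]
This equals $I_{\E_a}\ot x\ot I_{\E_{1-a-l}}$ if $0\les a\les1-l$. The same
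symbol is used for the operator on $\F_1$ obtained by taking $\E=\F$. In
$B(\F_1)$ define
\[
\A_{a,b}:=j_a\big(B(\F_{b-a})\big)\quad(0<a<b<1),
\qquad
\A(\F):=\bigcup\nolimits_{0<a<b<1}\A_{a,b}.
\]
\end{notation}

\begin{definition}
An \emph{$\F$-module} is a Hilbert space $D$ with a unital $*$-representation
$\pi$ of $\A(\F)$ which is normal on each $\A_{a,b}$. The space of \emph{roots}
of $\F$ in $\E$ is
\[
R(\F,\E):=\{\xi\in X_1(\F,\E):U_h\xi=\xi\text{ for all }h\}.
\]
\end{definition}

Informally, a vector of $X_1$ leaves $\F$ at one point of the circle. Cutting
the circle at that point leaves an open interval on which $\A(\F)$ can act.

\begin{proposition}\label{prop: module}
Let $R=R(\F,\E)$.
\begin{enumerate}
\item There is a unique unitary identification $X_1=L^2(\Tor;R)$ under which
each $d\in R$ is the constant function $d$, $Q(B)$ is multiplication by $1_B$,
and $(U_h\xi)(s)=\xi(s-h)$.
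\item There is a unique $\F$-module structure $\pi$ on $R$ such that, for
$0<l<1$, $x\in B(\F_l)$, $a\in\Real$, $\xi\in X_1$ and almost all $s\in\Tor$,
\begin{equation}\label{eq: frame}
\big(j_a(x)\xi\big)(s)=
\begin{cases}
\pi\big(j_{a-s}(x)\big)\xi(s)&\text{if }s\notin[a,a+l],\\
0&\text{if }s\in[a,a+l].
\end{cases}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $0<h<1$. By \eqref{eq: Q}, $U_h$ maps $Q(B)X_1$ onto $Q(B+h)X_1$
whenever $B$ is a subinterval of $[0,1-h]$ or of $[1-h,1]$. So $U_hX_1=X_1$, and
the unitary $z:=\int e^{2\pi is}Q(ds)$ satisfies $U_hzU_h^*=e^{-2\pi ih}z$. Since
$U$ is continuous and periodic, $X_1$ is the orthogonal sum of its eigenspaces,
and these are the spaces $z^nR$ ($n\in\mathbb Z$). Identify $z^nd$ with
$s\mapsto e^{2\pi ins}d$. (This is the Stone--von Neumann theorem for $\Tor$.)

(b) By \eqref{eq: Q}, $j_0(x)$ vanishes on $L^2([0,l];R)$ and acts as $x\ot I$
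on $L^2([l,1];R)=\F_l\ot X_{1-l}$, where it commutes with $Q$. Decompose the
images of a system of matrix units of $B(\F_l)$. Almost everywhere the fibres are
matrix units whose diagonal sums to $I$. Hence there is a measurable family
$(\sigma^l_a)_{0<a<1-l}$ of normal unital representations of $B(\F_l)$ on $R$
such that the fibre of $j_0(x)$ at $s\in\,]l,1[$ is $\sigma^l_{1-s}(x)$.
Conjugating by $U_a$ gives \eqref{eq: frame} with $\sigma^l_{a-s}(x)$, indices
taken modulo $1$, in place of $\pi(j_{a-s}(x))$.

Let $l<m<1$. For $0\les r\les m-l$ put
$\iota_r(x):=I_{\F_r}\ot x\ot I_{\F_{m-l-r}}$. This is strongly continuous in
$r$, by continuity of the flip group on $\F_m$. The operators $j_0(\iota_r(x))$
and $j_r(x)$ agree on $\F_m\ot X_{1-m}$. So, for each $r$ and $x$,
\begin{equation}\label{eq: compatible}
\sigma^m_a(\iota_r(x))=\sigma^l_{a+r}(x)
\end{equation}
for almost all $a\in\,]0,1-m[$. Apply Fubini's theorem with $x$ running through
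the matrix units, and use normality. It follows that, for almost all $a$, we have
$\sigma^m_a\circ\iota_r=\sigma^l_{a+r}$ for almost all $r$. For such $a$, the
family $\sigma^l$ therefore agrees almost everywhere on $]a,a+m-l[$ with a
pointwise strongly continuous family of normal unital representations. These
intervals cover $]0,1-l[$, and the continuous versions agree on overlaps.

We may thus take every $\sigma^l$ to be continuous. Then \eqref{eq: compatible}
holds for all $a$, and it says that $\pi(j_a(x)):=\sigma^l_a(x)$ is well defined
on $\A(\F)$. Uniqueness holds because $a\mapsto\pi(j_a(x))$ is strongly
continuous on $]0,1-l[$ in any module.
\end{proof}

We call $(R(\F,\E),\pi)$ the \emph{root module}. By \eqref{eq: relative}, it is
unchanged if $\E$ is replaced by $\cl\F$.

\begin{proposition}\label{prop: lift}
Let $\F\subset\E$ and $\widetilde\F\subset\widetilde\E$ have root modules
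$(R,\pi)$ and $(\widetilde R,\widetilde\pi)$, and let
$\theta:\F\to\widetilde\F$ be an isomorphism. Then $\Theta\mapsto\Theta_1|_R$ is
a bijection from the isomorphisms of the clusters which extend $\theta$ onto the
unitaries $V:R\to\widetilde R$ such that
\begin{equation}\label{eq: covariant}
V\pi(y)V^*=\widetilde\pi(\theta_1y\theta_1^*)\qquad(y\in\A(\F)).
\end{equation}
The extension $\theta[V]$ corresponding to $V$ depends continuously on
$(\theta,V)$, for strong convergence on $R$ and on each fibre.
\end{proposition}

\begin{proof}
Let $\Theta$ extend $\theta$. By \eqref{eq: relative}, it maps each $X_t$ onto
$\widetilde X_t$. Moreover $\Theta_1$ intertwines the flips and the measures $Q$,
and carries $j_a(x)$ to $j_a(\theta_lx\theta_l^*)$. So
$\Theta_1|_{X_1}=I\ot V$ for a unitary $V$, which satisfies
\eqref{eq: covariant} by the uniqueness in Proposition~\ref{prop: module}(b).
Restricting to $X_t\ot\F_{1-t}$ shows that $\theta$ and $V$ determine $\Theta$ on
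$N_t$ for $t<1$, and hence on the cluster.

Conversely let $V$ satisfy \eqref{eq: covariant}, and set
$S:=I\ot V:X_1\to\widetilde X_1$. For $0<t<1$, $S$ maps $X_t\ot\F_{1-t}$ onto
$\widetilde X_t\ot\widetilde\F_{1-t}$. By \eqref{eq: frame}, applied to $j_t(x)$
for $x\in B(\F_{1-t})$, this restriction carries $I\ot x$ to
$I\ot\theta_{1-t}x\theta_{1-t}^*$. It therefore equals $S_t\ot\theta_{1-t}$ for a
unitary $S_t:X_t\to\widetilde X_t$. As $S$ intertwines the flips, it equals
$\theta_s\ot S_t\ot\theta_{1-s-t}$ on $\F_s\ot X_t\ot\F_{1-s-t}$. Thus, with
respect to \eqref{eq: additive},
\[
S_{s+t}=(S_s\ot\theta_t)\oplus(\theta_s\ot S_t)\qquad(s+t<1).
\]
Hence the unitaries $\phi_t:=\theta_t\oplus S_t:N_t\to\widetilde N_t$ satisfy
$\phi_{s+t}=(\phi_s\ot\phi_t)|_{N_{s+t}}$ for $s+t<1$. The operators
$\phi_{t_1}\ot\cdots\ot\phi_{t_n}$, for $\sum t_i=T$ and $t_i<1$, are consistent
under refinement. They define unitaries $\Theta_T$ between the fibres of the
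clusters, with $\Theta_{s+t}=\Theta_s\ot\Theta_t$, $\Theta|_\F=\theta$ and
$\Theta_1|_{X_1}=S$.

To check measurability, let $y$ be a measurable section of unit vectors of $\F$.
For measurable sections $\xi$ and $\eta$ of the two clusters,
\begin{equation}\label{eq: measurable}
\ip{\eta_t}{\Theta_t\xi_t}
=\ip{\eta_t\cdot\theta_{T-t}y_{T-t}}{\Theta_T(\xi_t\cdot y_{T-t})}
\qquad(0<t<T),
\end{equation}
which is measurable in $t$. Finally, $S_t$ is strongly continuous in
$(\theta,V)$, because $S_t\ot\theta_{1-t}$ is a restriction of $I\ot V$. The
same then holds for $\phi_t$ and $\Theta_T$.
\end{proof}

Similarly, if $w\in\pi(\A(\F))'$ and $0<t<1$, then $I\ot w$ restricts to
$w_t\ot I$ on $X_t\ot\F_{1-t}$, for a unique $w_t\in B(X_t)$. For an
automorphism $\Theta=\theta[V]$ of $\cl\F$, the proof above shows that, on $X_t$,
\begin{equation}\label{eq: wt}
\Theta_t^*w_t\Theta_t=(V^*wV)_t,
\qquad\text{and}\qquad
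\Theta_t=V_t\ \text{ if $\theta$ is the identity}.
\end{equation}

\begin{lemma}\label{lem: short}
Suppose that $\F$ has infinite-dimensional fibres. For each unit vector $d\in R$
and $0<t<1$, there is a unit vector $x^d_t\in X_t$ such that
$\ip{x^d_t}{w_tx^d_t}=\ip{d}{wd}$ for all $w\in\pi(\A(\F))'$.
\end{lemma}

\begin{proof}
Choose any unitary $J:\F_{1-t/2}\to\F_{t/2}$. Apply $I\ot J$ to the vector
$\sqrt{2/t}\,1_{[0,t/2]}\,d$ of $X_{t/2}\ot\F_{1-t/2}$. The result lies in
$X_{t/2}\ot\F_{t/2}\subset X_t$, where $w_t$ acts as $w_{t/2}\ot I$.
\end{proof}

\section{Fock extensions}\label{sec: Fock}

We now build an extension of $\F$ from an arbitrary $\F$-module $(D,\pi)$, and
so complete the classification of clusters.

For $0<\ve<1/2$, let $D_\ve$ be the space of bounded operators
$d:\F_{1-2\ve}\to D$ such that $dx=\pi(j_\ve(x))d$ for all
$x\in B(\F_{1-2\ve})$. It is a Hilbert space with $\ip{d}{d'}I=d^*d'$. By
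normality, evaluation is a unitary map $\F_{1-2\ve}\ot D_\ve\to D$. Consequently,
for $\delta<\ve$, there is a unitary
\begin{equation}\label{eq: shrink}
\F_{\ve-\delta}\ot D_\delta\ot\F_{\ve-\delta}\to D_\ve,
\quad y\ot d\ot y'\mapsto ydy',
\quad\text{where }(ydy')(z):=d(y'\cdot z\cdot y).
\end{equation}
These maps are associative: $y(y_1dy_1')y'=(y\cdot y_1)d(y_1'\cdot y')$.

For $\sigma=\{s_1<\cdots<s_n\}\subset\,]0,t[$, call $\ve=2^{-m}$ ($m\ges2$)
admissible if $2\ve$ is less than every gap of $\sigma\cup\{0,t\}$. For such
$\ve$ set
\[
H_t(\sigma):=\F_{s_1-\ve}\ot D_\ve\ot\F_{s_2-s_1-2\ve}\ot\cdots
\ot D_\ve\ot\F_{t-s_n-\ve},
\qquad H_t(\emptyset):=\F_t .
\]
The spaces arising from different admissible $\ve$ are consistently identified by
\eqref{eq: shrink} and the multiplication of $\F$. Define
\[
\F[D]_t:=\int^\oplus H_t(\sigma)\,d\sigma ,
\]
where $d\sigma$ is Guichardet's measure: Lebesgue measure on each simplex
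$\{0<s_1<\cdots<s_n<t\}$, together with a unit mass at $\emptyset$. Multiplying
the two adjacent outer factors gives associative unitaries
\[
H_s(\sigma)\ot H_t(\sigma')\to H_{s+t}\big(\sigma\cup(\sigma'+s)\big).
\]
Since $(\sigma,\sigma')\mapsto\sigma\cup(\sigma'+s)$ is an isomorphism of measure
spaces modulo null sets, these make $\F[D]$ a product system. It contains $\F$ as
the summand at $\emptyset$.

On the Borel set of pairs $(t,\sigma)$ where $\#\sigma=n$ and a given $\ve$ is
admissible, $H_t(\sigma)$ is a tensor product of measurable fields. The
identifications and multiplications above are measurable, since they are
composed of fixed unitaries and the multiplication of $\F$. Take a countable
total family of bounded measurable sections of this field, and multiply them by
the indicator functions of rational boxes in the variable $\sigma$. This gives
countably many sections of $\F[D]$ which are total in each fibre. By Fubini's
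theorem their inner products, and the matrix coefficients of the multiplication,
are measurable. Thus $\F[D]$ is an Arveson system. We call it the \emph{Fock
extension of $\F$ by $D$}.

\begin{theorem}\label{thm: main}
Let $\F$ be any Arveson system.
\begin{enumerate}
\item For every $\F$-module $D$, the cluster of $\F$ in $\F[D]$ is $\F[D]$, and
$R(\F,\F[D])\cong D$.
\item For every Arveson system $\E\supset\F$, there is an isomorphism
$\cl\F\cong\F[R(\F,\E)]$ which is the identity on $\F$.
\item Let $\theta\in\Aut\F$. The isomorphisms $\F[D]\to\F[\widetilde D]$ which
extend $\theta$ correspond bijectively to the unitaries $D\to\widetilde D$
satisfying \eqref{eq: covariant}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The range of $P_{\F_r}^\perp\ot P_{\F_{t-r}}^\perp$ consists of the vectors
supported by those $\sigma$ which meet both $]0,r[$ and $]r,t[$. Hence $N_t$
consists of the vectors supported by $\{\#\sigma\les1\}$. Products of these
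spaces give all vectors supported by the sets having at most one point in each
interval of a partition. Every finite set has this property for all sufficiently
fine dyadic partitions, so the cluster is $\F[D]$.

In particular $X_1=\int_{[0,1]}^{\oplus}H_1(\{s\})\,ds$, and $Q$ acts by
multiplication by indicator functions. The unitaries
\[
H_1(\{s\})=\F_{s-\ve}\ot D_\ve\ot\F_{1-s-\ve}\to D,
\qquad y\ot d\ot y'\mapsto d(y'\cdot y),
\]
do not depend on $\ve$, by \eqref{eq: shrink}, and they identify $X_1$ with
$L^2(\Tor;D)$. For small $\ve$, a flip moves a tensor factor from the end of $y'$
to the start of $y$, or the reverse, and this does not alter $y'\cdot y$. So $U$
acts by translation, and the roots are the constant functions.

Let $x\in B(\F_l)$ and $s>l+\ve$. Then $j_0(x)$ acts on the initial factor $\F_l$
of $y$. This factor starts at $1-s-\ve$ in $y'\cdot y$, and $d$ shifts positions
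by $\ve$. So $j_0(x)$ acts at $s$ as $\pi(j_{1-s}(x))$. Conjugating by $U_a$
gives \eqref{eq: frame}, and hence the root module is $(D,\pi)$.

(b) and (c) now follow from Proposition~\ref{prop: lift}.
\end{proof}

\begin{remark}
For $\F=\Comp u$ we have $\A(\F)=\Comp$ and $H_t(\sigma)=D^{\ot\#\sigma}$, so
$\F[D]$ is the Fock system over $D$ in the Guichardet picture. The roots of its
vacuum, in the sense of \cite{BLM}, are given by the constant functions
(\cite{BLM}, Proposition 3.3). Thus $R(\Comp u,\E)$ is the root space of that
paper.
\end{remark}

\section{Iterated clusters}\label{sec: iterated}

In this section we iterate the construction, and determine which sequences of
modules can arise. Given $\F\subset\E$, define subsystems of $\E$ by
\[
\F^{(0)}:=\F,\qquad
\F^{(\alpha+1)}:=\cl{(\F^{(\alpha)})},\qquad
\F^{(\lambda)}_t:=\overline{\textstyle\bigcup_{\alpha<\lambda}\F^{(\alpha)}_t}
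\quad(\lambda\text{ a limit ordinal}).
\]
Let $\Delta^\alpha$ be the iterates of $\Delta$, with intersections taken at
limit ordinals. The following is the analogue of Tsirelson's result for noises
(\cite{Ts2}).

\begin{proposition}\label{prop: rank}
For every countable ordinal $\alpha$,
$\Pi^{\F^{(\alpha)}}=\Pi^\F\circ(\Delta^\alpha)^{-1}$. There is a least ordinal
$\gamma$ with $\F^{(\gamma+1)}=\F^{(\gamma)}$, and it is countable. Moreover
$\F^{(\gamma)}=\E$ if and only if $\Pi^\F$-almost every $Z$ is countable.
\end{proposition}

\begin{proof}
We use induction, the successor step being Theorem~\ref{thm: quoted}(c). At a
countable limit ordinal $\lambda$, compactness gives
\[
\{\Delta^\lambda Z\cap[a,b]=\emptyset\}
=\bigcup\nolimits_{\alpha<\lambda}\{\Delta^\alpha Z\cap[a,b]=\emptyset\}.
\]
So $\Delta^\lambda$ is Borel, and $\Pi^\F$ assigns to this set the projection
$\sup_\alpha P^{\F^{(\alpha)}}_{a,b}=P^{\F^{(\lambda)}}_{a,b}$.

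A subsystem is determined by its fibre at $1$, and $\E_1$ is separable, so the
sequence stops at a countable $\gamma$. For rational $a<b$, the nested sets
$\{\Delta^\gamma Z\cap[a,b]=\emptyset\}$ and
$\{\Delta^{\gamma+1}Z\cap[a,b]=\emptyset\}$ then have the same projection. Hence
$\Delta^\gamma Z$ is almost everywhere empty or perfect. Since
$Z\setminus\Delta^\gamma Z$ is countable, the countable sets coincide, up to a
null set, with $\{\Delta^\gamma Z=\emptyset\}$. The projection of this set has
range $\F^{(\gamma)}_1$.
\end{proof}

We call $\gamma$ the \emph{rank} of the inclusion, and we call the inclusion
\emph{scattered} if $\F^{(\gamma)}=\E$.

\begin{definition}
Let $\G$ be a subsystem of $\F$. An $\F$-module $(D,\pi)$ is
\emph{$\G$-singular} if $\pi(P^\G_{\ve,1-\ve})\downarrow0$ as $\ve\downarrow0$.
\end{definition}

\begin{lemma}\label{lem: singular}
Let $\G\subset\F\subset\E$. The cluster of $\G$ in $\E$ lies in $\F$ if and only
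if $R(\F,\E)$ is $\G$-singular.
\end{lemma}

\begin{proof}
Let $X_1$, $Q$ and $(R,\pi)$ refer to $\F\subset\E$, and put
$q:=\inf_\ve\pi(P^\G_{\ve,1-\ve})$. The space $N_1(\G,\E)$ lies in
$N_1(\F,\E)=\F_1\oplus X_1$, and is invariant under $P_{\F_1}$ by
\eqref{eq: relative}. It contains $N_t(\G,\E)\ot\G_{1-t}$ for $t<1$, by
\eqref{eq: additive}. So the cluster of $\G$ lies in $\F$ if and only if
$N_1(\G,\E)\cap X_1=\{0\}$. We show that this intersection is $L^2(\Tor;qR)$.

For $\xi\in X_1$ and $0<r<1$, we have the orthogonal sum
\[
(I-P^\G_{0,r})(I-P^\G_{r,1})\xi
=(I-P^\G_{r,1})Q([0,r])\xi+(I-P^\G_{0,r})Q([r,1])\xi .
\]
By \eqref{eq: frame}, it vanishes exactly when $\xi(s)$ is fixed by
$\pi(P^\G_{r-s,1-s})$ for almost all $s<r$, and by $\pi(P^\G_{1-s,1-s+r})$ for
almost all $s>r$. This holds for all $r$ if $\xi$ takes values in $qR$.
Conversely, suppose that it holds for all $r$. Then, for almost all $s$, $\xi(s)$
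is fixed by $\pi(P^\G_{r-s,1-s+r'})$ for all rationals $r'<s<r$ in $]0,1[$.
Letting $r$ and $r'$ tend to $s$ gives $\xi(s)\in qR$.
\end{proof}

\begin{example}[Product modules]\label{ex: product}
By a \emph{probe} of $\F$ we mean any family of unit vectors $\xi_t\in\F_t$
($0<t<1$). Given a nonempty countable set of probes $\xi^p$, partition $\Nat$
into infinite sets $\Nat_p$, and put
\[
t_i:=2^{-i-1},\qquad J_i:=[t_i,2t_i],\qquad
v_i:=\xi^p_{t_i}\quad(i\in\Nat_p).
\]
The intervals $J_i$ and $1-J_i$ ($i\ges1$) tile $]0,1[$. Attach a copy of
$(\F_{t_i},v_i)$ to each of them, and let $K$ be the infinite tensor product.
Each $\A_{t_i,1-t_i}$ is the algebra of all operators on finitely many of the
factors. This defines an irreducible $\F$-module $(K,\kappa)$. For
$\theta\in\Aut\F$, the module $\kappa^\theta(y):=\kappa(\theta_1^*y\theta_1)$ is
equivalent to the product module with reference vectors $\theta_{t_i}v_i$.

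The product vectors which differ from the reference sequence in finitely many
places are total. Testing on them gives the following two facts.
\begin{itemize}
\item[(P1)] For every bounded sequence $b_i\in B(\F_{t_i})$,
\[
\kappa^\theta(j_{t_i}(b_i))
-\ip{\theta_{t_i}v_i}{b_i\theta_{t_i}v_i}I\to0\quad\text{weakly}.
\]
\item[(P2)] If $\liminf_i\norm{P_{\G_{t_i}}\theta_{t_i}v_i}<1$, then
$\kappa^\theta$ is $\G$-singular.
\end{itemize}
\end{example}

A \emph{tower} of countable length $\gamma$ over $\F$ is a family
$(\F^\alpha)_{\alpha\les\gamma}$ in which $\F^0=\F$,
$\F^{\alpha+1}=\F^\alpha[D_\alpha]$ for a nonzero $\F^\alpha$-module $D_\alpha$,
and fibrewise completed unions are taken at limit ordinals. Such a union is an
Arveson system: its measurable structure is generated by countably many
measurable sections of the earlier terms.

\begin{theorem}\label{thm: tower}
Let $\F$ be any Arveson system.
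\begin{enumerate}
\item For every scattered inclusion $\F\subset\E$ of rank $\gamma$, the family
$(\F^{(\alpha)})_{\alpha\les\gamma}$ is isomorphic to a tower over $\F$.
\item A tower is the sequence of iterated clusters of $\F$ in $\F^\gamma$ if and
only if $D_\alpha$ is $\F^\beta$-singular whenever $\beta<\alpha<\gamma$.
\item For every nonzero $\F$-module $D$ and every countable ordinal
$\gamma\ges1$, there is a scattered inclusion $\F\subset\E$ with root module $D$
and rank $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Theorem~\ref{thm: main}(b) at each successor step.

(b) Suppose that the tower is the sequence of iterated clusters. For
$\beta<\alpha<\gamma$, the cluster of $\F^\beta$ in $\F^{\alpha+1}$ is
$\F^{\beta+1}\subset\F^\alpha$. So $D_\alpha$ is $\F^\beta$-singular, by
Lemma~\ref{lem: singular}.

Conversely, assume singularity and fix $\beta<\gamma$. We show by induction on
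$\alpha$ that
\[
N_t(\F^\beta,\F^\alpha)=N_t(\F^\beta,\F^{\beta+1})
\qquad(\beta<\alpha\les\gamma,\ t>0).
\]
The successor step follows from Lemma~\ref{lem: singular} and
\eqref{eq: relative}. At a limit ordinal $\lambda$, each
$\xi\in N_t(\F^\beta,\F^\lambda)$ is the limit of the vectors
$P_{\F^\alpha_t}\xi$, and these lie in $N_t(\F^\beta,\F^\alpha)$ by
\eqref{eq: relative}. This completes the induction. By
Theorem~\ref{thm: main}(a), the cluster of $\F^\beta$ in $\F^\gamma$ is therefore
$\F^{\beta+1}$.

(c) Let $D_0=D$. Given $\F^\alpha$ with $1\les\alpha<\gamma$, choose for each of
the countably many $\beta<\alpha$ a probe with values in
$\F^\alpha_t\ominus\F^\beta_t$. Let $D_\alpha$ be the resulting product module.
By (P2) and (b), $\E=\F^\gamma$ has the required properties.
\end{proof}

Taking $\F=\Comp u$ in (c) shows that every countable rank $\gamma\ges1$ occurs
with every positive index. Rank at most one means type I. Rank at most two is
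classified by the next result, for which recall that the motions of $\kil$ act on
$\A(\Fk)$ (see the appendix).

\begin{corollary}\label{cor: rank two}
Consider the spatial Arveson systems of index $\dim\kil$ for which, for one
\textup{(}equivalently, every\textup{)} normalised unit $u$,
$\Pi^{\Comp u}$-almost every $Z$ has finitely many accumulation points. The map
$D\mapsto\Fk[D]$ induces a bijection onto their isomorphism classes from the
$\Fk$-modules containing no copy of the module $\Fk_1$, taken up to unitary
equivalence and motions of $\kil$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm: quoted}, the condition on $Z$ says that $\E=\cl{(\E^I)}$. By
Theorem~\ref{thm: main}, these are the systems $\Fk[D]$ whose type I part is
$\Fk$. By Lemma~\ref{lem: singular}, this means that $D$ is
$\Comp\Omega$-singular, where $\Omega$ is the vacuum unit. A unit vector of $D$
is fixed by every $\pi(P^{\Comp\Omega}_{\ve,1-\ve})$ exactly when it induces the
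vacuum state on $\A(\Fk)$, and the cyclic representation of that state is
$\Fk_1$. So singularity means that $D$ contains no copy of $\Fk_1$. Finally,
isomorphisms preserve type I parts, so Theorem~\ref{thm: main}(c) applies to
them.
\end{proof}

\section{Reference units and gauge groups}\label{sec: gauge}

In this section we use Theorem~\ref{thm: main} to see how strongly a pointed
system can depend on its unit. Throughout, $\kil\neq\{0\}$. The notation for
$\Fk$, the set $\Sigma$ and the \emph{Fock probes} $\xi^e,\eta^e$
($e\in\Sigma$) are as in the appendix. If $\E^I=\Fk$ then, up to the phases
$e^{i\lambda t}$, the normalised units of $\E$ are the $\vp^c$ ($c\in\kil$).

By Theorem~\ref{thm: quoted}, $\Pi^{\Comp u}\circ\Delta^{-1}$ does not depend on
$u$. The derivative cannot be omitted from this statement.

\begin{theorem}\label{thm: units}
There is an Arveson system $\E$, with $\E^I=\Fk$ and $\cl{(\E^I)}=\E$, in which
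the measure types of the subsystems $\Comp\vp^c$ $(c\in\kil)$ are pairwise
distinct.
\end{theorem}

\begin{proof}
Let $(K,\kappa)$ be the product module of the Fock probes, and set $\E=\Fk[K]$.
By (P2) and Lemma~A(a) with $e'=0$, $K$ is $\Comp\Omega$-singular. So
$\E^I=\Fk$, by Lemma~\ref{lem: singular}. Fix $c$ and write
$\Pi=\Pi^{\Comp\vp^c}$. Let $Y$ be the set of $Z$ for which $\Delta Z$ is a
single point $z=z(Z)\in\,]0,1/4[$. By Theorem~\ref{thm: quoted}, the range of
$\Pi(Y)$ is $L^2([0,1/4];K)\subset X_1(\Fk,\E)$, with $z$ acting as the
coordinate.

For $J=[a,a+l]\subset[0,1]$ with $0<l<1$, let
$\chi_J(Z):=(-1)^{\#(Z\cap J)}$ if $\Delta Z\cap J=\emptyset$, and
$\chi_J(Z):=0$ otherwise. The range of $\Pi\{\Delta Z\cap J=\emptyset\}$ is
$\E_a\ot\Fk_l\ot\E_{1-a-l}$. On this space the spectral measure of
$(Z\cap J)-a$ is the conjugate by $W_l(c)$ of that of the Guichardet variable
$\sigma$, since the two agree on the events of missing an interval. Thus
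\[
\int\chi_J\,d\Pi=j_a(C_l),\qquad\text{where }C_l:=W_l(c)\Gamma_l(-I)W_l(-c).
\]

Define $\chi_i(Z):=\chi_{z+J_i}(Z)$ on $Y$. Let $J_{i,m}(z)$ be the smallest
closed interval with endpoints in $2^{-m}\mathbb Z$ which contains $z+J_i$. Since
$Z$ is finite near $z+J_i$, we have $\chi_{J_{i,m}(z)}(Z)\to\chi_i(Z)$ as
$m\to\infty$. For fixed $m$ only finitely many intervals occur, so
\eqref{eq: frame} computes the integrals of these approximants. As an operator on
$\Fk_1$, $j_a(C_l)$ is strongly continuous in $(a,l)$. Passing to the limit
therefore gives
\[
\int_Y\chi_i\,d\Pi=I\ot\kappa(j_{t_i}(C_{t_i}))
\quad\text{on }L^2([0,1/4])\ot K .
\]

Consider a unit vector $f\ot v$, where $v$ is a product vector differing from the
reference sequence in finitely many places. Under its spectral measure the
$\chi_i$ are independent signs. By Lemma~A(b), their means tend to
$\sin(4\im\ip{c}{e})$ along the indices assigned to the probe $\eta^e$. Let $Y_c$
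be the Borel set of $Z\in Y$ for which, for every $e\in\Sigma$, the Ces\`aro means
of $\chi_i(Z)$ along those indices tend to this value. The vectors $f\ot v$ are
total, so the strong law of large numbers gives $\Pi(Y_c)=\Pi(Y)\neq0$. By
Lemma~A the sets $Y_c$ are pairwise disjoint. Hence $Y_c$ is null for
$\Pi^{\Comp\vp^{c'}}$ exactly when $c'\neq c$.
\end{proof}

We identify $\Real$ with the group of \emph{scalar} automorphisms
$(e^{i\lambda t})_{t>0}$. An automorphism $\Theta$ is scalar as soon as
$\Theta_1$ is. So $\Aut\E/\Real$ embeds in the projective unitary group of
$\E_1$, and we give it the resulting strong topology. If $\E^I=\Fk$, this group
acts on the units modulo phases, that is on $\kil$, by motions.

\begin{theorem}\label{thm: gauge}
Let $G$ be a second countable locally compact group acting continuously, and not
necessarily faithfully, by motions of $\kil$. Then there is a type II Arveson
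system $\E$ with $\E^I=\Fk$, and an isomorphism of topological groups
$G\to\Aut\E/\Real$ which carries the given action to the action on units.
\end{theorem}

\begin{proof}
Write the motion given by $h\in G$ as $x\mapsto w_h(x+c_h)$. Let $\widetilde G$
be the group of pairs $(h,\theta)\in G\times\Aut\Fk$ such that $\theta$ induces
this motion. We identify it, as a space, with $G\times\Real$, through
$\theta_t=e^{i\lambda t}\Gamma_t(w_h)W_t(c_h)$. We write $g\mapsto\dot g$ for the
quotient map onto $G$, and abbreviate $(h,0)$ to $h$.

We construct a tower $(\F^n)_{n\ges0}$ and compatible actions $\tau^n$ of
$\widetilde G$ on $\F^n$ ($n\ges1$). These will be strongly continuous on each
fibre, with $\lambda\in\Real$ acting as $(e^{i\lambda t})_{t>0}$. Begin with
$\F^0=\Comp\Omega$, $\F^1=\Fk=\F^0[\kil]$ and $\tau^1(h,\theta)=\theta$. Given
$\F^n$ and $\tau^n$, let $(K_n,\kappa_n)$ be the product module over $\F^n$ built
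from the Fock probes and the probes
\[
\zeta^{m,d}_t:=\tfrac1{\sqrt2}\,(\Omega_t+x^d_t)\qquad(1\les m<n).
\]
Here $d$ runs through a countable dense set of unit vectors of
$D_m=R(\F^m,\F^{m+1})$, and $x^d_t\in X_t(\F^m,\F^{m+1})$ is given by
Lemma~\ref{lem: short}. Write $\kappa_n^h$ for $\kappa_n^{\tau^n(h)}$. On
$D_n:=L^2(G;K_n\ot\Fk_1)$, with left Haar measure, define
\[
(\pi_n(y)f)(h):=(\kappa_n^h(y)\ot I)f(h),
\qquad
(V_n(g)f)(h):=(I\ot\tau^1(g)_1)f(\dot g^{-1}h).
\]
Then $(D_n,\pi_n)$ is an $\F^n$-module, $V_n$ is a strongly continuous
representation of $\widetilde G$, and $(\tau^n(g),V_n(g))$ satisfies
\eqref{eq: covariant}. Set
\[
\F^{n+1}:=\F^n[D_n],\qquad\tau^{n+1}(g):=\tau^n(g)[V_n(g)].
\]
By Proposition~\ref{prop: lift}, $\tau^{n+1}$ is a continuous action. Since
$V_n(\lambda)=e^{i\lambda}I$, the uniqueness in that proposition shows that
$\lambda\in\Real$ again acts as $(e^{i\lambda t})_{t>0}$. Let $\E$ be the
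completed union of the $\F^n$, and $\tau$ the resulting action on $\E$.

\emph{Claim 1.} The $\F^n$ are the iterated clusters of $\Comp\Omega$ in $\E$. In
particular $\E^I=\Fk\neq\E$.

Let $h\in G$. By Lemma~A(a),
$|\ip{\Omega_t}{\tau(h)_t\xi^e_t}|^2\to\exp(-\norm e^2)<1$. For $1\les m<n$ the
subsystem $\F^m$ is $\tau$-invariant, so
$\norm{P_{\F^m_t}\tau(h)_t\zeta^{m,d}_t}^2=1/2$. By (P2), each $\kappa_n^h$ is
$\F^m$-singular for $0\les m<n$. By dominated convergence, so is $D_n$. Now apply
Theorem~\ref{thm: tower}(b) and Theorem~\ref{thm: quoted}(d).

Let $L_1\subset G$ be the kernel of the action on $\kil$, and let $L_n$ be the
trivial subgroup for $n\ges2$. The representation $\kappa^h_n$ depends only on
$hL_n$. So a Borel section of $G\to G/L_n$ gives an equivalence of modules
\begin{equation}\label{eq: central}
\pi_n\cong\int^\oplus_{G/L_n}\kappa^h_n\ot I_{\ell^2}\,d(hL_n).
\end{equation}

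\emph{Claim 2.} The centre of $M_n:=\pi_n(\A(\F^n))''$ is the diagonal algebra
$L^\infty(G/L_n)$.

Let $\xi$ be one of the probes of $K_n$, and let $b_t\in B(\F^n_t)$ be a bounded
family such that
\[
F(h):=\lim_{t\to0}\ip{\tau(h)_t\xi_t}{b_t\,\tau(h)_t\xi_t}
\]
exists for all $h\in G$. By (P1) and dominated convergence,
$\pi_n(j_{t_i}(b_{t_i}))$ converges weakly, along the indices assigned to $\xi$,
to multiplication by $F$. Thus $F\in M_n$. Lemma~A provides countably many such
functions which together separate the points of $G/L_1$; here operators on $\Fk_t$
are extended by zero.

For $n\ges2$, take $\xi=\zeta^{1,d}$ and $b_t=w_t$, extended by zero, where $w$
is multiplication by $\varphi\in C_0(G)$ on $D_1$. By \eqref{eq: wt} and
Lemma~\ref{lem: short},
\[
F(h)=\tfrac12\ip{d}{V_1(h)^*wV_1(h)d}
=\tfrac12\int_G\varphi(hr)\norm{d(r)}^2\,dr .
\]
As $d$ and $\varphi$ run through countable dense sets, these functions separate
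the points of $G$.

A countable separating family of Borel functions generates the Borel structure of
a standard Borel space. So $L^\infty(G/L_n)\subset M_n$ for every $n$, and this
algebra is clearly central. Conversely, a central element is decomposable. Its
fibres commute with the irreducible representations $\kappa_n^h$ and with
$I\ot B(\ell^2)$, so they are scalars. This proves Claim 2.

\emph{Claim 3.} Let $\phi\in\Aut\F^n$ preserve $\F^1,\dots,\F^{n}$. If
$\kappa_n^\phi\ot I_{\ell^2}\cong\kappa_n\ot I_{\ell^2}$, then $\phi$ is scalar.

By (P1), for every bounded sequence $b_i\in B(\F^n_{t_i})$,
\begin{equation}\label{eq: test}
\ip{\phi_{t_i}v_i}{b_i\phi_{t_i}v_i}-\ip{v_i}{b_iv_i}\to0 .
\end{equation}
Applied to the Fock probes, this and Lemma~A show that $\phi$ is scalar on
$\F^1$. We may therefore suppose that it is the identity there. Suppose
inductively that $\phi$ is the identity on $\F^m$, where $1\les m<n$. Then
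$\phi=\mathrm{id}[V]$ on $\F^{m+1}$, for a unitary $V$ commuting with $\pi_m$.
Take the probe $\zeta^{m,d}$ and $b_t=|\Omega_t\rangle\langle x^d_t|$. By
\eqref{eq: wt} and Lemma~\ref{lem: short}, the difference in \eqref{eq: test} is
$\frac12(\ip{d}{Vd}-1)$ along the corresponding indices. So $Vd=d$ for a dense
set of unit vectors $d$, and $\phi$ is the identity on $\F^{m+1}$.

\emph{Claim 4.} $\tau:\widetilde G\to\Aut\E$ is bijective.

Already $\tau^2$ is injective, since $V_1(g)$ determines $\dot g$. Let
$\Theta\in\Aut\E$. It preserves $\E^I$ and hence, by Claim 1, every $\F^n$ with
$n\ges1$. Fix $n$ and let $\theta=\Theta|_{\F^n}$. Since $\theta$ extends to
$\F^{n+1}$, there is a unitary $V$ on $D_n$ with
$V\pi_n(y)V^*=\pi_n(\theta_1y\theta_1^*)$. This $V$ normalises $M_n$, and so
normalises $L^\infty(G/L_n)$, by Claim 2. With respect to \eqref{eq: central}, it
is therefore the product of a decomposable unitary and the unitary induced by a
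nonsingular transformation of $G/L_n$.

Apply the intertwining relation to the matrix units of the algebras
$\A_{t_i,1-t_i}$, which form a countable set, and use normality. Looking at a
single fibre outside a null set, we obtain $h,h'\in G$ such that
$\kappa_n^{h'}\ot I$ is equivalent to
$y\mapsto\kappa_n^h(\theta_1y\theta_1^*)\ot I$. Claim 3 then applies to
$\phi=\tau^n(h')^{-1}\theta^{-1}\tau^n(h)$. Thus $\theta=\tau^n(g_n)$ for some
$g_n\in\widetilde G$. By injectivity of $\tau^2$, $g_n=g_2$ for all $n\ges2$, and
so $\Theta=\tau(g_2)$.

Thus $\tau$ induces a continuous bijective homomorphism $G\to\Aut\E/\Real$. Let
$O$ be a neighbourhood of the identity of $G$, and let $d\in D_1\subset\E_1$ be a
unit vector supported in $O$. Then $\ip{d}{\tau(h)_1d}=\ip{d}{V_1(h)d}$ vanishes
unless $h\in OO^{-1}$. So the inverse is continuous too.
\end{proof}

\begin{remarks}
(i) Taking $G$ trivial gives, in each positive index, a system whose only
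automorphisms are scalar. Its pointed systems $(\E,\vp^c)$ ($c\in\kil$) are
pairwise nonisomorphic.

(ii) In finite positive index, every closed subgroup of the motion group occurs
as the group induced on the units. In any positive index, so does every countable
subgroup.

(iii) Taking for $G$ the $p$-adic integers shows that $\Aut\E/\Real$ can be
compact without being a Lie group.
\end{remarks}

Local compactness cannot be dropped, even for closed subgroups of the unitary
group.

\begin{proposition}\label{prop: sharp}
Let $\kil$ be the complexification of an infinite-dimensional real Hilbert space,
and let $G$ be the orthogonal group of that space, with the strong topology and
its natural action on $\kil$. Then the conclusion of Theorem~\ref{thm: gauge}
fails.
\end{proposition}

\begin{proof}
We use the theorem of Kirillov and Olshanski (\cite{Ols}; see also \cite{Nee}):
every strongly continuous unitary representation of $G$ is a direct sum of
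subrepresentations of the tensor powers $\kil^{\ot n}$ ($n\ges0$), and different
tensor powers are disjoint.

Suppose that $\E$ exists. Each $g\in G$ has a unique representative
$\Theta^g\in\Aut\E$ which fixes $\Omega$. The representation
$g\mapsto\Theta^g_1$ is projectively continuous and fixes $\Omega_1$, so it is
strongly continuous. The same follows for $\E_t\cong\E_t\cdot\Omega_{1-t}$ when
$t<1$, and then for all $t$. Write $\E_t=\bigoplus_n\E_t(n)$, where $\E_t(n)$ is
the largest subrepresentation contained in a multiple of $\kil^{\ot n}$. Then
$\E_s(m)\cdot\E_t(n)\subset\E_{s+t}(m+n)$. So the unitaries which act on
$\E_t(n)$ as $i^n$ form a multiplicative family fixing $\Omega$, and this family
is measurable by \eqref{eq: measurable} with $y=\Omega$. It is an automorphism
which restricts to $(\Gamma_t(iI))_{t>0}$ on $\Fk$. But $iI\notin G$, a
contradiction.
\end{proof}

\section*{Appendix. Probes of Fock systems}

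The fibre $\Fk_t$ is the symmetric Fock space over $L^2([0,t];\kil)$. For
$c\in\kil$, let $\vp_t(c)$ and $W_t(c)$ be the normalised exponential vector and
the Weyl operator of the constant function $c$. For a unitary $w$ on $\kil$, let
$\Gamma_t(w)$ be its second quantisation. Thus
\[
W_t(c)\vp_t(x)=e^{-it\im\ip cx}\vp_t(x+c),\qquad
\Gamma_t(w)\vp_t(x)=\vp_t(wx),
\]
and
\[
|\ip{\vp_t(x)}{\vp_t(y)}|^2=e^{-t\norm{x-y}^2},\qquad
\ip{\vp_t(x)}{W_t(c)\vp_t(x)}=e^{-t\norm c^2/2-2it\im\ip cx}.
\]
We write $\vp^c$ for the unit $(\vp_t(c))_{t>0}$, and $\Omega$ for $\vp^0$. By
Theorem 3.8.4 of \cite{Arv}, the automorphisms of $\Fk$ are the families
\[
\theta_t=e^{i\lambda t}\,\Gamma_t(w)W_t(c)
\qquad(\lambda\in\Real,\ w\text{ unitary},\ c\in\kil).
\]
Modulo phases, $\theta$ acts on the units by the \emph{motion}
$x\mapsto w(x+c)$.

For $\kil\neq\{0\}$, fix a countable dense subset $\Sigma$ of
$\kil\setminus\{0\}$. The \emph{Fock probes} are
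\[
\xi^e_t:=\vp_t(e/\sqrt t)
\quad\text{and}\quad
\eta^e_t:=\tfrac1{\sqrt2}\big(\vp_t(e/t)+i\vp_t(-e/t)\big)
\qquad(e\in\Sigma).
\]
The latter are unit vectors because $\ip{\vp_t(e/t)}{\vp_t(-e/t)}$ is real.

\begin{lemmaA}
Let $\theta$ be as above, $e\in\Sigma$ and $e'\in\kil$. As $t\to0$,
\begin{enumerate}
\item $|\ip{\vp_t(e'/\sqrt t)}{\theta_t\xi^e_t}|^2\to\exp(-\norm{e'-we}^2)$;
\item $\ip{\theta_t\eta^e_t}{\Gamma_t(-I)\theta_t\eta^e_t}\to-\sin(4\im\ip ce)$.
\end{enumerate}
For $e,e'\in\Sigma$, the limits in \textup{(a)} determine $w$ and those in
\textup{(b)} determine $c$.
\end{lemmaA}

\begin{proof}
The expression in (a), which is the expectation of a rank-one projection, equals
$\exp(-\norm{e'-we-\sqrt t\,wc}^2)$.

For (b), put $\vp_\pm:=\vp_t(\pm e/t)$ and $W:=W_t(-2c)$. Since
$\theta_t^*\Gamma_t(-I)\theta_t=W\Gamma_t(-I)$, the expression equals
\[
\tfrac i2\big(\ip{\vp_+}{W\vp_+}-\ip{\vp_-}{W\vp_-}\big)
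+\tfrac12\big(\ip{\vp_+}{W\vp_-}+\ip{\vp_-}{W\vp_+}\big).
\]
The first term is $-\exp(-2t\norm c^2)\sin(4\im\ip ce)$. The two remaining inner
products have moduli $\exp(-2t\norm{e/t\pm c}^2)$, which tend to zero because
$e\neq0$.

By continuity, the limits for $e,e'\in\Sigma$ determine the right-hand sides for
all $e,e'\in\kil$. That of (a) is largest exactly at $e'=we$. Replacing $e$ by
$re$ in that of (b), and differentiating at $r=0$, gives $\im\ip ce$ for all $e$,
and hence $c$.
\end{proof}

\end{document}
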